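\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Optimal magnetic improvements of the Hardy inequality in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a horizontal magnetic field improves the Hardy inequality of Garofalo and Lanconelli in the Heisenberg group. Every vector potential which is not a pure gauge produces the everywhere positive remainder $\frac1{2\pi}\rho^{-2}(L+|\log\rho|)^{-2}$, where $\rho$ is the Kor\'anyi norm. The constant $\frac1{2\pi}$ is sharp for every smooth field, and we find the least admissible $L$ up to a universal factor. This solves a problem of Cassano, Franceschi, Krej\v{c}i\v{r}\'{\i}k and Prandi. More generally, for each given potential we characterize those Hardy weights of the magnetic sub-Laplacian which can serve as remainders. For Aharonov--Bohm potentials with flux $\alpha$ we obtain a family of optimal inequalities without symmetry assumptions. In particular, the best Hardy constant is $1+2\,d(\alpha,\bZ)$.
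\end{abstract}

\section{Introduction}

For $n\ge2$ and $c_n:=(n-2)^2/4$, the Hardy operator $-\Delta-c_n/|x|^2$ in $L^2(\R^n)$ is non-negative and \emph{critical}: it dominates no non-trivial function $W\ge0$. Magnetic fields destroy this property, as was discovered by Laptev and Weidl \cite{LW} in the plane and by Weidl \cite{W} in general. Weidl's remainder is compactly supported. Ekholm and Portmann \cite{EP}, for a class of fields in $\R^3$, and Cazacu and Krej\v{c}i\v{r}\'{\i}k \cite{CK}, for all smooth fields $B=dA\neq0$, obtained the global inequality
\begin{equation}\label{eq:CK}
 -\Delta_A-\frac{c_n}{|x|^2}\ge\frac{c(n,B)}{1+|x|^2\log^2|x|}
 \qquad\mbox{in}\qquad L^2(\R^n).
\end{equation}
In the plane, quantitative versions are due to Fanelli and Kova\v{r}\'{\i}k \cite{FK}, and Kova\v{r}\'{\i}k and Rossaro \cite{KR} recently reached the weight $c(B)|x|^{-2}(1+\log^2|x|)^{-1}$.

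This paper deals with the same questions in the Heisenberg group $\bH^1$, that is, $\R^3$ with the horizontal vector fields
\[
 X:=\partial_x-\frac y2\partial_z,\qquad Y:=\partial_y+\frac x2\partial_z,
\]
the horizontal gradient $\nabla:=(X,Y)$ and the sub-Laplacian $\Delta:=X^2+Y^2$. Let $r:=(x^2+y^2)^{1/2}$, and let $\rho:=(r^4+16z^2)^{1/4}$ be the Kor\'anyi norm. The Hardy inequality of Garofalo and Lanconelli \cite{GL} reads
\begin{equation}\label{eq:GL}
 -\Delta\ge\frac{r^2}{\rho^4}\qquad\mbox{in}\qquad L^2(\bH^1),
\end{equation}
and the difference of the two sides is critical.

Cassano, Franceschi, Krej\v{c}i\v{r}\'{\i}k and Prandi \cite{CFKP} introduced horizontal magnetic fields on $\bH^1$ and proved the counterpart of Weidl's theorem \cite[Thm.~2.4]{CFKP}. Namely, let $\Omega$ be a bounded Lipschitz open set, and let $A$ be either a smooth potential whose field does not vanish identically on $\Omega$, or an Aharonov--Bohm potential with non-integer flux. Then
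\begin{equation}\label{eq:CFKP}
 P_A:=-\Delta_A-\frac{r^2}{\rho^4}\ge c(A,\Omega)\,\chi_\Omega
\end{equation}
with a non-explicit constant $c(A,\Omega)>0$. They asked whether $\chi_\Omega$ can be replaced by a positive weight, as in \eqref{eq:CK}. We are not aware of any later improvement of \eqref{eq:CFKP}.

Our purpose is to find the optimal form of \eqref{eq:CFKP}. We compute the sharp constants in the Aharonov--Bohm case (Theorem~\ref{thm:AB}). We answer the question of \cite{CFKP} affirmatively, with a sharp constant and for all non-trivial potentials (Theorem~\ref{thm:log}). Finally, for any fixed $A$, we give a necessary and sufficient condition for a weight to be admissible in place of $\chi_\Omega$ (Theorem~\ref{thm:char}). The last two results hold in all Carnot groups, and they also sharpen \eqref{eq:CK}, see Appendix~\ref{app}.

\section{Main results}

\subsection{Horizontal magnetic fields}

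Let $\cZ:=\{r=0\}$ be the center of $\bH^1$ and $U:=\bH^1\setminus\cZ$. Following \cite{CFKP}, a \emph{vector potential} is a real $1$-form $A=A_x\,dx+A_y\,dy$, taken modulo the contact form $\omega:=dz-\frac12(x\,dy-y\,dx)$. We identify it with $(A_x,A_y)$ and only assume that $A\in L^2_{\rm loc}(U)$. If $A$ is smooth, its \emph{magnetic field} is $B=b_1\,dx\wedge\omega+b_2\,dy\wedge\omega$, where
\[
 b_1=X(XA_y-YA_x)-\partial_zA_x,\qquad b_2=Y(XA_y-YA_x)-\partial_zA_y .
\]
We put $\nabla_{\!A}:=\nabla+iA$. The operator $-\Delta_A$ is given by the form $\int|\nabla_{\!A}u|^2dq$, where $dq$ is the Lebesgue measure.

Operator inequalities are understood as inequalities between quadratic forms on $C_c^\infty(U)$. For $A$ smooth on $\bH^1$, this space is a form core \cite[Prop.~4.4]{CFKP}, so our Hardy inequalities extend to the whole form domain by Fatou's lemma. A measurable function $W\ge0$ is a \emph{Hardy weight} for an operator $T$ if $T\ge cW$ for some $c>0$. The letter $C$ denotes positive universal constants, which may change from line to line and never depend on $A$ or $W$.

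\begin{definition}
A potential $A$ is a \emph{pure gauge} if there is a measurable function $g$ with $|g|=1$ and $\nabla_{\!A}g=0$ in the sense of distributions on $U$. Otherwise, $A$ is \emph{non-trivial}.
\end{definition}

For a pure gauge, $P_A$ is critical. Every smooth potential with $B\not\equiv0$ is non-trivial. Both facts are contained in Proposition~\ref{prop:gauge}.

\subsection{Aharonov--Bohm potentials}

Let $\varphi$ be the angle around $\cZ$ and $A_\alpha:=\alpha\,d\varphi$. In this case the improvement of \eqref{eq:GL} can be computed exactly.

\begin{theorem}\label{thm:AB}
Let $\alpha,a,b\in\R$ and $\gamma:=d(\alpha,\bZ)$. The inequality
\begin{equation}\label{eq:AB}
 -\Delta_{A_\alpha}-\frac{r^2}{\rho^4}\ge a\,\frac{r^2}{\rho^4}+b\,\frac{1-|\nabla\rho|^4}{r^2}
 \qquad\mbox{in}\qquad L^2(\bH^1\setminus\cZ)
\end{equation}
holds if and only if $b\le\gamma^2$ and $a\le2\sqrt{\gamma^2-b}$. If $a=2\sqrt{\gamma^2-b}$, no non-trivial non-negative function can be added to the right-hand side.
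\end{theorem}

Note that $(1-|\nabla\rho|^4)/r^2=1/r^2-r^2/\rho^4$. The choices $b=0$, $a=0$ and $a=b$ thus give three optimal inequalities:
\begin{align}
 -\Delta_{A_\alpha}&\ge(1+2\gamma)\,\frac{r^2}{\rho^4},\label{eq:AB1}\\
 -\Delta_{A_\alpha}&\ge(1-\gamma^2)\,\frac{r^2}{\rho^4}+\frac{\gamma^2}{r^2},\label{eq:AB2}\\
 -\Delta_{A_\alpha}&\ge\frac{r^2}{\rho^4}+\frac{2\sqrt{1+\gamma^2}-2}{r^2}.\label{eq:AB3}
\end{align}
The first identifies the magnetic Hardy constant. The second was obtained in \cite[Prop.~7.1]{CFKP} under symmetry assumptions on the test functions, which are therefore unnecessary. The third is the counterpart of the Euclidean inequality $-\Delta_{A_\alpha}\ge c_n/|x|^2+\gamma^2/r^2$ of \cite{FKLV}. It shows that the Euclidean constant $\gamma^2$ is not admissible in $\bH^1$ when $\alpha\notin\bZ$.

\begin{remark}
By \eqref{eq:AB2}, a positive term can be added to the inequality $-\Delta_{A_\alpha}\ge\gamma^2/r^2$ of \cite[Thm.~2.2]{CFKP}. The optimality asserted there should be read as sharpness of the constant $\gamma^2$, which is what its proof establishes.
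\end{remark}

\subsection{Arbitrary magnetic fields}

We measure the effect of a general potential one scale at a time. Consider the dilation invariant measure and the shells
\[
 dm:=\frac2{\pi^2}\frac{dq}{\rho^4},\qquad
 S_j:=\{j\le\log\rho<j+1\},\qquad
 \Sigma_j:=\{|\log\rho-j|<3\},\qquad j\in\bZ.
\]
The normalization is such that $m(S_j)=1$. We define the gauge invariant \emph{local energies}
\begin{equation}\label{eq:beta}
 \beta_j:=\inf_{\psi\in C_c^\infty(U)}\cF_j(\psi)\in[0,6],\qquad
 \cF_j(\psi):=\int_{\Sigma_j}\Big(\rho^2|\nabla_{\!A}\psi|^2+(|\psi|-1)^2\Big)dm .
\end{equation}
They are bounded from above by the size of $A$ and from below by magnetic fluxes, see Proposition~\ref{prop:flux}. If $A$ is non-trivial, they do not all vanish (Proposition~\ref{prop:gauge}), so the \emph{lengths}
\begin{equation}\label{eq:ell}
 \ell_j:=\min\Big\{n\in\{1,2,\dots\}:\ n\sum_{|i-j|\le n}\beta_i\ge1\Big\}
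\end{equation}
are finite. Roughly, $\ell_j$ is the number of scales around $\rho=e^j$ needed for the field to be felt.

\begin{theorem}\label{thm:log}
Let $A$ be a non-trivial potential. For every $L\ge C\ell_0$,
\begin{equation}\label{eq:log}
 -\Delta_A-\frac{r^2}{\rho^4}\ge\frac1{2\pi}\,\frac1{\rho^2\,(L+|\log\rho|)^2}
 \qquad\mbox{in}\qquad L^2(\bH^1).
\end{equation}
This is optimal in the following sense.
\begin{enumerate}
\item[(i)] If \eqref{eq:log} holds for some $L\ge1$, then $L\ge\ell_0/C$.
\item[(ii)] If $A$ is bounded near the origin, the constant $\frac1{2\pi}$ cannot be increased for any $L$, even for functions supported in a small neighborhood of the origin. The same is true near infinity if $|A|=O(\rho^{-1-\varepsilon})$ there for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

The weight in \eqref{eq:log} dominates a positive multiple of $(1+\rho^2\log^2\rho)^{-1}$, so this solves the problem posed in \cite{CFKP}. It also gives \eqref{eq:CFKP} for every bounded $\Omega$, whether or not $\Omega$ meets the support of the field.

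\subsection{Characterization of the Hardy weights}

A particular field may allow larger remainders than \eqref{eq:log}, as Theorem~\ref{thm:AB} shows. We now describe all of them. For a measurable $W\ge0$, let $H_A(W),N_A(W)\in[0,\infty]$ be the least constants in
\[
 W\le H_A(W)\,P_A\qquad\mbox{and}\qquad W\le N_A(W)\,(-\Delta_A).
\]
For a non-negative sequence $w=(w_j)_{j\in\bZ}$, put
\[
 [w]:=\sup_{j\in\bZ}\ \ell_j\sum_{|i-j|\le\ell_j/2}w_i .
\]

\begin{theorem}\label{thm:char}
Let $A$ be a non-trivial potential, and fix any $\psi_j\in C_c^\infty(U)$ with $\cF_j(\psi_j)\le\beta_j+\ell_j^{-2}$. For every measurable $W\ge0$,
\begin{equation}\label{eq:char}
 C^{-1}H_A(W)\le N_A(W)+[w]\le C\,H_A(W),\qquad
 w_j:=\int_{S_j}\rho^2W|\psi_j|^2\,dm .
\end{equation}
If $W$ is a Hardy weight for $-\Delta$ (for instance, if $\rho^2W$ is bounded), the functions $\psi_j$ can be dropped: $W$ is a Hardy weight for $P_A$ if and only if
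\begin{equation}\label{eq:char0}
 [w^0]<\infty,\qquad w_j^0:=\int_{S_j}\rho^2W\,dm .
\end{equation}
\end{theorem}

The theorem says exactly which Hardy weights of $-\Delta_A$ survive the subtraction of the critical potential $r^2/\rho^4$. It does not compute $N_A(W)$. When $\rho|A|$ is bounded, however, the Hardy weights of $-\Delta_A$ are just those of $-\Delta$ (Remark~\ref{rem:bounded}), and then the field enters only through the lengths $\ell_j$.

\begin{corollary}\label{cor}
Let $A$ be a non-trivial potential.
\begin{enumerate}
\item[(a)] One has $P_A\ge C^{-1}\rho^{-2}\,\ell_{\lfloor\log\rho\rfloor}^{-2}$.
\item[(b)] The constant in \eqref{eq:GL} increases when $-\Delta$ is replaced by $-\Delta_A$ if and only if $\sup_{j\in\bZ}\ell_j<\infty$. The function $(1+\rho^2)^{-1}$ is a Hardy weight for $P_A$ if and only if $\sup_{j\ge0}\ell_j<\infty$.
\item[(c)] Let $(1+\rho)^{1+\varepsilon}|A|$ be bounded for some $\varepsilon>0$. Then $W$ is a Hardy weight for $P_A$ if and only if it is one for $-\Delta$ and
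\begin{equation}\label{eq:tail}
 \sup_{R\ge1}\ R\int_{\{|\log\rho|>R\}}\rho^2W\,dm<\infty .
\end{equation}
\item[(d)] If $(1+r^2)^{-1}$ is a Hardy weight for $-\Delta_A$, then it is one for $P_A$.
\end{enumerate}
\end{corollary}

Part (c) covers all smooth compactly supported fields, which have compactly supported potentials because the exterior of a ball is simply connected. By \cite[Thm.~2.5]{CFKP}, the hypothesis of (d) holds for smooth fields supported in a cylinder $\{r\le r_0\}$ and having non-integer flux. For these fields we get $-\Delta_A\ge r^2/\rho^4+c/(1+r^2)$, which contains both that theorem and \eqref{eq:CFKP}. All intermediate powers of the logarithm occur as well, see Example~\ref{ex}.

Let us comment on the method. The Euclidean arguments of \cite{LW,EP,CK} bound the magnetic form from below by a radial one, with an effective potential coming from a magnetic Laplacian on spheres. We keep the idea of a one-dimensional reduction, but use shells, since a Kor\'anyi sphere has only one horizontal direction away from its poles. The main point is that this reduction can be reversed. Functions of small energy on a shell are almost proportional (Lemma~\ref{lem:rigid}), so they can be glued across arbitrarily many scales. The length \eqref{eq:ell} is a discrete version of Otelbaev's function from Sturm--Liouville theory, see e.g.\ \cite{FNR}.

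\section{The Heisenberg group in polar coordinates}

\subsection{The ground state representation}

The group law is $(x,y,z)*(x',y',z')=(x+x',\,y+y',\,z+z'+\frac12(xy'-x'y))$. On $U$ we use the coordinates $(t,\theta,\varphi)\in\R\times(-\frac\pi2,\frac\pi2)\times\mathbb S^1$ defined by
\[
 r^2+4iz=e^{2t+i\theta}.
\]
Thus $t=\log\rho$, dilations act as translations in $t$, and
\begin{equation}\label{eq:product}
 dm=dt\,d\sigma,\qquad\mbox{with the probability measure}\quad d\sigma:=\frac{d\theta\,d\varphi}{2\pi^2}.
\end{equation}
Put $D:=\rho\nabla$ and $D_A:=\rho\nabla_{\!A}$. Rotating the orthonormal horizontal frame $\partial_r$, $\frac1r\partial_\varphi+\frac r2\partial_z$ by the angle $\theta$, we obtain the frame $\frac r{\rho^2}(\partial_t+\tan\theta\,\partial_\varphi)$, $\frac r{\rho^2}(2\partial_\theta+\partial_\varphi)$. Therefore
\begin{equation}\label{eq:polar}
 |Dv|^2=\cos\theta\,\Big(|(\partial_t+\tan\theta\,\partial_\varphi)v|^2+|(2\partial_\theta+\partial_\varphi)v|^2\Big).
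\end{equation}
In particular,
\[
 h:=|Dt|^2=|\nabla\rho|^2=\frac{r^2}{\rho^2}=\cos\theta,\qquad \bar h:=\int h\,d\sigma=\frac2\pi .
\]
Since $Dt\cdot Df=\cos\theta\,\partial_tf+\sin\theta\,\partial_\varphi f$, every Lipschitz function $f$ with compact support in $U$ satisfies
\begin{equation}\label{eq:harm}
 \int Dt\cdot Df\,dm=0 .
\end{equation}
Let $v\in C_c^\infty(U)$ and $u=v/\rho$. Then $\rho^2\nabla_{\!A}u=D_Av-v\,Dt$. Using \eqref{eq:harm} with $f=|v|^2$, we get
\begin{equation}\label{eq:gsr}
 \frac2{\pi^2}\int|\nabla_{\!A}u|^2dq=E(v)+\int h|v|^2dm,\qquad E(v):=\int|D_Av|^2dm .
\end{equation}
Consequently,
\begin{equation}\label{eq:equiv}
 P_A\ge W\quad\Longleftrightarrow\quad E(v)\ge\int\rho^2W|v|^2dm\quad\mbox{for all }v\in C_c^\infty(U).
\end{equation}

\subsection{Test functions}\label{ss:test}

The integral of $1/\cos\theta$ diverges at both ends of $(-\frac\pi2,\frac\pi2)$. Hence there are $\eta_n\in C_c^\infty((-\frac\pi2,\frac\pi2))$ with
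\begin{equation}\label{eq:eta}
 0\le\eta_n\le1,\qquad\eta_n\to1\mbox{ pointwise},\qquad\int|\eta_n'|^2\cos\theta\,d\theta\le n^{-2}.
\end{equation}
We also fix a real $\xi\in C_c^\infty(\R)$ with $\xi(0)=1$.

A Hardy inequality with a non-negative weight extends from $C_c^\infty(U)$ to all bounded $v$ with compact support in $U$ and $\nabla v\in L^2$. Indeed, a sequence of group mollifications of $v$ converges boundedly and almost everywhere, the horizontal gradients converge in $L^2$, and Fatou's lemma applies. Multiplying by $\eta_n(\theta)$, we may also allow the support to be any compact subset of $\bH^1\setminus\{0\}$, provided that $Av\in L^2$.

\section{Sharp Hardy inequalities for Aharonov--Bohm potentials}

After separation of variables we shall meet a trigonometric Rosen--Morse operator. The following identity is its classical factorization, cf.\ \cite{IH}.

\begin{lem}\label{lem:factor}
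Let $\mu,\tau\in\R$, $\nu\ge0$ and $\kappa:=\mu\tau/(1+\nu)$. For $f\in C_c^\infty((-\frac\pi2,\frac\pi2))$,
\begin{multline*}
 \int\Big(4|f'|^2+(\tau+\mu\tan\theta)^2|f|^2\Big)\cos\theta\,d\theta
 =\int\big|2f'+(\nu\tan\theta+\kappa)f\big|^2\cos\theta\,d\theta\\
 +\int\Big(2\nu+(\mu^2-\nu^2)\tan^2\theta+\tau^2-\kappa^2\Big)|f|^2\cos\theta\,d\theta .
\end{multline*}
\end{lem}

\begin{proof}
Let $F:=\nu\tan\theta+\kappa$. Integrating by parts,
\[
 \int|2f'+Ff|^2\cos\theta\,d\theta=\int\Big(4|f'|^2+(F^2-2F'+2F\tan\theta)|f|^2\Big)\cos\theta\,d\theta .
\]
It remains to compute $F^2-2F'+2F\tan\theta=\nu^2\tan^2\theta+2\mu\tau\tan\theta+\kappa^2-2\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
By \eqref{eq:equiv}, inequality \eqref{eq:AB} is equivalent to
\begin{equation}\label{eq:ABv}
 E(v)\ge\int(a+b\tan^2\theta)|v|^2\cos\theta\,dm .
\end{equation}
The integrand of $E(v)$ is \eqref{eq:polar} with $\partial_\varphi+i\alpha$ in place of $\partial_\varphi$. Write $v=\sum_{k\in\bZ}e^{ik\varphi-i\mu_k\theta/2}f_k(t,\theta)$ with $\mu_k:=k+\alpha$. Then
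\begin{equation}\label{eq:modes}
 E(v)=\frac1\pi\sum_k\iint\Big(4|\partial_\theta f_k|^2+|(\partial_t+i\mu_k\tan\theta)f_k|^2\Big)\cos\theta\,d\theta\,dt .
\end{equation}
Let $b\le\gamma^2$. We take the Fourier transform in $t$, with dual variable $\tau$, and apply Lemma~\ref{lem:factor} with $\mu=\mu_k$ and $\nu=(\mu_k^2-b)^{1/2}\ge(\gamma^2-b)^{1/2}$. As $b\le\frac14$, we have $\mu^2=\nu^2+b\le(1+\nu)^2$, and so $\kappa^2\le\tau^2$. Plancherel's identity now gives \eqref{eq:ABv} for all $a\le2\sqrt{\gamma^2-b}$.

We turn to optimality. Let $\nu=\sqrt{\gamma^2-b}$ and $a=2\nu$. Choose $k$ with $|\mu_k|=\gamma$, and let $v_n$ consist of the single mode
\[
 f_k(t,\theta)=\xi(t/n)\,\eta_n(\theta)\cos^{\nu/2}\theta .
\]
This function is real, so $|(\partial_t+i\mu_k\tan\theta)f_k|^2=|\partial_tf_k|^2+\gamma^2\tan^2\theta\,f_k^2$. By Lemma~\ref{lem:factor} with $\tau=0$ and by \eqref{eq:eta}, the difference of the two sides of \eqref{eq:ABv} equals
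\[
 \frac1\pi\iint\Big(n^{-2}\xi'(t/n)^2\eta_n^2+4\,\xi(t/n)^2|\eta_n'|^2\Big)\cos^{1+\nu}\theta\,d\theta\,dt=O(1/n).
\]
On the other hand, $|v_n|^2\to\cos^\nu\theta>0$ pointwise. By Fatou's lemma, any $W\ge0$ which can be added to the right-hand side of \eqref{eq:AB} vanishes almost everywhere. In particular, $a$ cannot be increased.

Finally, suppose that \eqref{eq:AB} holds for a pair $(a,b)$ with $b>\gamma^2$. The set of admissible pairs is convex and contains $(2\nu,\gamma^2-\nu^2)$ for every $\nu>0$. The segment between these two points contains a point $(a',\gamma^2)$ with $a'=2\nu+O(\nu^2)$. For small $\nu$ we have $a'>0$, which contradicts the previous paragraph.
\end{proof}

\section{Magnetic Poincar\'e inequalities on shells}\label{sec:shells}

\subsection{The local energies}

\begin{proposition}\label{prop:gauge}
If $\beta_j=0$ for all $j$, then $A$ is a pure gauge. If $A$ is a pure gauge, then $P_A$ is critical, and $B=0$ in case $A$ is smooth.
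\end{proposition}

\begin{proof}
Let $\cF_j(\phi_n)\to0$. Replacing $\phi_n$ by $\phi_n/\max\{1,|\phi_n|\}$ does not increase $\cF_j$, so we may assume $|\phi_n|\le1$. Then $\nabla\phi_n=\nabla_{\!A}\phi_n-iA\phi_n$ is bounded in $L^2_{\rm loc}(\Sigma_j\cap U)$. By the local Rellich theorem for the horizontal Sobolev space (see \cite{HK}), a subsequence converges in $L^2_{\rm loc}$ to some $g_j$. We have $|g_j|=1$ and $\nabla_{\!A}g_j=0$ on $\Sigma_j\cap U$. On the connected set $\Sigma_j\cap\Sigma_{j+1}\cap U$, the function $g_j\bar g_{j+1}$ has zero horizontal gradient and is thus constant. After multiplication by constant phases, the $g_j$ patch together to a function $g$ on $U$.

Now let $|g|=1$ and $\nabla_{\!A}g=0$. By Section~\ref{ss:test}, we may test \eqref{eq:equiv} with $v_n:=g\,\xi(t/n)\eta_n(\theta)$. Since $E(v_n)=O(1/n)$ and $|v_n|\to1$, Fatou's lemma shows that $P_A$ is critical. If $A$ is smooth, then $g$ is annihilated by $X_A:=X+iA_x$ and $Y_A:=Y+iA_y$. Hence it is annihilated by $[X_A,[X_A,Y_A]]=ib_1$ and $[Y_A,[X_A,Y_A]]=ib_2$, which gives $B=0$.
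\end{proof}

\begin{proposition}\label{prop:flux}
One has $\beta_j\le\int_{\Sigma_j}\rho^2|A|^2dm$. Moreover, let $A$ be continuous on $U$, let $\Gamma$ be a piecewise smooth horizontal loop of length $\Lambda$ based at the origin, and let $\mathcal K$ be a measurable set with $\mathcal K*\Gamma\subset\Sigma_j\cap U$. Then the flux $\Phi(q):=\oint_{q*\Gamma}A$ satisfies
\[
 \int_{\mathcal K}\sin^2\frac{\Phi}2\,dm\le C\,(1+e^{-2j}\Lambda^2)\,\beta_j .
\]
\end{proposition}

\begin{proof}
For the upper bound, take $\psi=\eta_n(\theta)$ on $\Sigma_j$. For the lower bound, parametrize $\Gamma$ by arc length. Differentiating $\psi\exp(i\int A)$ along $q*\Gamma$ gives
\[
 2\,\Big|\sin\frac{\Phi(q)}2\Big|\,|\psi(q)|\le\int_0^\Lambda|\nabla_{\!A}\psi|(q*\Gamma(s))\,ds .
\]
We square and integrate over $\mathcal K$, using that $dq$ is right invariant and that $\rho$ is comparable to $e^j$ on $\Sigma_j$. The claim follows from $1\le2|\psi|^2+2(|\psi|-1)^2$.
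\end{proof}

\subsection{Rigidity of functions with small energy}

Let $I$ be an open interval of length $|I|\in\{1,4,6\}$, and let $I^*$ be the concentric interval of length $|I|+2$. We write
\[
 \|v\|_I^2:=\frac1{|I|}\int_{\{t\in I\}}|v|^2dm,\qquad e_I(v)^2:=\int_{\{t\in I^*\}}|D_Av|^2dm .
\]

\begin{lem}\label{lem:poincare}
If $J\subset I$ are two such intervals and $v\in C_c^\infty(U)$, then $\big\||v|-\|v\|_J\big\|_I\le C\,e_I(v)$.
\end{lem}

\begin{proof}
By Jerison's theorem \cite{J}, $\int_{\mathcal B}|f-f_{\mathcal B}|^2dq\le CR^2\int_{\mathcal B}|\nabla f|^2dq$ for every Carnot--Carath\'eodory ball $\mathcal B$ of radius $R$, where $f_{\mathcal B}$ is the mean of $f$. Cover the compact connected set $\{t\in\bar I\}$ by finitely many balls centered in it and contained in $\{t\in I^*\}$. Comparing the means on overlapping balls, we get
\[
 \inf_{c\in\R}\|f-c\|_I^2\le C\int_{\{t\in I^*\}}|Df|^2dm
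\]
for real Lipschitz $f$. By dilation invariance, $C$ does not depend on the position of $I$. We take $f=|v|$ and use the diamagnetic inequality $|D|v||\le|D_Av|$. The optimal $c$ is non-negative, so $\big|\|v\|_J-c\big|\le\big\||v|-c\big\|_J\le\sqrt6\,\big\||v|-c\big\|_I$.
\end{proof}

Lemma~\ref{lem:poincare} controls only the modulus. The next lemma controls the phase as well, uniformly in $A$.

\begin{lem}\label{lem:rigid}
Let $v,\psi\in C_c^\infty(U)$ and $\delta\ge0$ satisfy $\int_{\{t\in I^*\}}\big(|D_A\psi|^2+(|\psi|-1)^2\big)dm\le\delta^2$. Then there is $\zeta\in\mathbb C$ with $|\zeta|=1$ such that
\[
 \big\|v-\zeta\|v\|_I\,\psi\big\|_I\le C\big(e_I(v)+\delta\|v\|_I\big).
\]
\end{lem}

\begin{proof}
We drop the index $I$, and denote by $\|\cdot\|_1$ the $L^1$ norm for the probability measure $dm/|I|$ on $\{t\in I\}$. We claim that
\begin{equation}\label{eq:gap}
 1\le C\big(e(f)+e(g)\big)\qquad\mbox{if $f,g\in C_c^\infty(U)$ are orthonormal for }\|\cdot\|.
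\end{equation}
By Lemma~\ref{lem:poincare} and the Schwarz inequality, $\big\||\phi|^2-\|\phi\|^2\big\|_1\le C\|\phi\|\,e(\phi)$ for every $\phi\in C_c^\infty(U)$. We apply this to each term of the polarization identity
\[
 f\bar g=\frac14\sum_{k=0}^3i^k\big(|f+i^kg|^2-2\big),
\]
and obtain $\|fg\|_1\le C(e(f)+e(g))$. Lemma~\ref{lem:poincare} also gives $\big\||f|-|g|\big\|\le C(e(f)+e(g))$. Since $1=\|f^2\|_1\le\|fg\|_1+\big\||f|-|g|\big\|$, the claim follows.

Assume first that $\|\psi\|=1$. Write $v=c\psi+\phi$ with $\phi$ orthogonal to $\psi$, so that $|c|,\|\phi\|\le\|v\|$. By \eqref{eq:gap},
\[
 \|\phi\|\le C\big(e(\phi)+\|\phi\|e(\psi)\big)\le C\big(e(v)+2\|v\|e(\psi)\big).
\]
Write $c=\zeta|c|$ with $|\zeta|=1$. As $0\le\|v\|-|c|\le\|\phi\|$, we get $\big\|v-\zeta\|v\|\psi\big\|\le2\|\phi\|$.

In general, $\big|\|\psi\|-1\big|\le\delta$. If $\delta<\frac12$, we apply the above to $\tilde\psi:=\psi/\|\psi\|$, for which $e(\tilde\psi)\le2\delta$ and $\|\tilde\psi-\psi\|\le\delta$. If $\delta\ge\frac12$, the left-hand side in the statement is at most $(2+\delta)\|v\|\le5\delta\|v\|$.
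\end{proof}

\subsection{Reduction to sequences}

For a finitely supported real sequence $a=(a_j)_{j\in\bZ}$, let
\[
 \cE_j(a):=|a_{j+1}-a_j|^2+\beta_ja_j^2,\qquad\cE(a):=\sum_j\cE_j(a).
\]
Let $I_j:=(j-2,j+2)$. To $v\in C_c^\infty(U)$ we associate
\begin{equation}\label{eq:aj}
 a_j:=\|v\|_{I_j},\qquad E_j(v):=\int_{\{|t-j|<4\}}|D_Av|^2dm .
\end{equation}
Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:P}
 \int_{\Sigma_j}(|v|-a_j)^2dm\le CE_j(v).
\end{equation}
Since $\{t\in I_{j+1}\}\subset\Sigma_j$, this implies $|a_{j+1}-a_j|^2\le CE_j(v)$. If $a_j\ne0$, testing \eqref{eq:beta} with $v/a_j$ yields $\beta_ja_j^2\le CE_j(v)$. Hence
\begin{equation}\label{eq:red}
 \cE_j(a)\le CE_j(v),\qquad\cE(a)\le CE(v).
\end{equation}

\begin{remark}\label{rem:bounded}
By \eqref{eq:P}, $\bar h\,a_j^2=\int_{S_j}h\,a_j^2\,dm\le2\int_{S_j}h|v|^2dm+CE_j(v)$. Summing over $j$ and using \eqref{eq:gsr}, we recover the known unweighted Hardy inequality $N_A(\rho^{-2})\le C$, cf.\ \cite{BCX}. It holds for every $A$, including $A=0$. Therefore, if $\rho|A|$ is bounded, the forms of $-\Delta_A$ and $-\Delta$ are comparable.
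\end{remark}

\section{Improved Hardy inequalities for arbitrary fields}\label{sec:general}

Throughout this section $A$ is non-trivial, and $\delta_j:=(\beta_j+\ell_j^{-2})^{1/2}\le\sqrt7$. Directly from \eqref{eq:ell},
\begin{equation}\label{eq:lip}
 |\ell_i-\ell_j|\le|i-j| .
\end{equation}

\subsection{Discrete Hardy inequalities}

The following lemma is a discrete relative of the one-dimensional three-weight Hardy inequalities, see \cite{O}. We prove it in the form that we need.

\begin{lem}\label{lem:discrete}
Let $J_j:=\{i\in\bZ:|i-j|\le\ell_j\}$. For every finitely supported real sequence $a$, every sequence $w\ge0$ and every $j\in\bZ$:
\begin{enumerate}
\item[(a)] $a_j^2\le2\ell_j\sum_{i\in J_j}\cE_i(a)$;
\item[(b)] $\sum_i\ell_i^{-2}a_i^2\le C\,\cE(a)$;
\item[(c)] $\sum_iw_ia_i^2\le C\,[w]\,\cE(a)$;
\item[(d)] the sequence $p_i:=(1-|i-j|/\ell_j)_+$ satisfies $\sum_i\big(|p_{i+1}-p_i|^2+\delta_i^2p_i^2\big)\le C/\ell_j$. In particular, $[(\delta_i^2)_i]\le C$.
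\end{enumerate}
\end{lem}

\begin{proof}
Put $a_i':=a_{i+1}-a_i$.

(a) For $k\in J_j$ we have $a_j^2\le2a_k^2+2\ell_j\sum_{i\in J_j}|a_i'|^2$. Average over $k$ with weights $\beta_k$, and use $\sum_{k\in J_j}\beta_k\ge1/\ell_j$.

(b) For $n=1,2,\dots$ in turn, select a maximal family of intervals $J_k$ with $\ell_k=n$ which are disjoint from one another and from those already selected. Each $J_i$ then meets a selected $J_{k(i)}$ with $\ell_{k(i)}\le\ell_i$. Thus $|i-k(i)|\le2\ell_i$, and
\[
 \frac{|a_i|}{\ell_i}\le\frac{|a_{k(i)}|}{\ell_i}+5\,(\mathcal Ma')_i .
\]
Here $\mathcal M$ is the centered Hardy--Littlewood maximal operator, which is bounded on $\ell^2(\bZ)$. For each selected $k$,
\[
 \sum_{i:\,k(i)=k}\ell_i^{-2}\le\sum_{i\in\bZ}\max\{\ell_k,|i-k|/2\}^{-2}\le\frac C{\ell_k}.
\]
By (a) and disjointness, the sum of $a_k^2/\ell_k$ over the selected $k$ is at most $2\cE(a)$. This proves (b).

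(c) The set $T_j:=\{i:|i-j|\le\ell_j/4\}$ has at least $\ell_j/4$ elements. For $i\in T_j$, \eqref{eq:lip} gives $\frac34\ell_j\le\ell_i\le\frac54\ell_j$, and so $|i-j|\le\ell_i/2$. Averaging $a_j^2\le2a_k^2+\ell_j\sum_{i\in T_j}|a_i'|^2$ over $k\in T_j$, we obtain
\[
 a_j^2\le C\sum_{i:\,|i-j|\le\ell_i/2}\ell_i\big(|a_i'|^2+\ell_i^{-2}a_i^2\big).
\]
Multiply by $w_j$, sum over $j$, exchange the two sums and apply (b).

(d) We have $\sum_i|p_{i+1}-p_i|^2=2/\ell_j$. If $\ell_j\ge2$, the minimality in \eqref{eq:ell} gives $\sum_i\beta_ip_i^2\le\sum_{|i-j|\le\ell_j-1}\beta_i<1/(\ell_j-1)$. If $\ell_j=1$, this sum is $\beta_j\le6$. Finally, $\ell_i\ge\ell_jp_i$ by \eqref{eq:lip}, whence $\sum_i\ell_i^{-2}p_i^2\le2/\ell_j$. The last assertion holds because $p_i\ge\frac12$ for $|i-j|\le\ell_j/2$.
\end{proof}

\subsection{Characterization of the Hardy weights}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
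Put $V:=\rho^2W$, $N:=N_A(W)$ and $H:=H_A(W)$. Clearly $N\le H$, so we may assume $N<\infty$.

\emph{Step 1: a comparison estimate.} We multiply $f\in C_c^\infty(U)$ by a cut-off function of $t$ which is supported in $I_j$ and equals $1$ on $S_j$. By \eqref{eq:gsr} and the definition of $N$,
\begin{equation}\label{eq:local}
 \int_{S_j}V|f|^2dm\le CN\int_{\{t\in I_j\}}\big(|D_Af|^2+|f|^2\big)dm .
\end{equation}
In particular, $w_j\le CN$. Let $v\in C_c^\infty(U)$, with $a_j$ as in \eqref{eq:aj}. Let $\zeta_j$ be given by Lemma~\ref{lem:rigid} for $I=I_j$, $\psi=\psi_j$ and $\delta=\delta_j$. Then \eqref{eq:local} yields
\[
 \int_{S_j}V|v-\zeta_ja_j\psi_j|^2dm\le CN\big(E_j(v)+\delta_j^2a_j^2\big).
\]
By Lemma~\ref{lem:discrete}(b) and \eqref{eq:red}, the right-hand sides sum to at most $CNE(v)$. The triangle inequality in $L^2(V\,dm)$ gives
\begin{equation}\label{eq:compare}
 \bigg|\Big(\int V|v|^2dm\Big)^{1/2}-\Big(\sum_jw_ja_j^2\Big)^{1/2}\bigg|^2\le CN\,E(v).
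\end{equation}
Together with Lemma~\ref{lem:discrete}(c), \eqref{eq:red} and \eqref{eq:equiv}, this proves $H\le C(N+[w])$.

\emph{Step 2: gluing.} We show that $[w]\le CH$. Apply Lemma~\ref{lem:rigid} with $I=(i,i+1)$, $v=\psi_{i+1}$ and $\psi=\psi_i$. Here $\{t\in I^*\}\subset\Sigma_i\cap\Sigma_{i+1}$, so both $e_I(\psi_{i+1})$ and $\big|\|\psi_{i+1}\|_I-1\big|$ are at most $\delta_{i+1}$. We multiply the $\psi_i$ by constant phases, successively in both directions from $i=0$. This changes neither $\cF_i(\psi_i)$ nor $w_i$, and allows us to assume that
\begin{equation}\label{eq:match}
 \int_{S_i}|\psi_{i+1}-\psi_i|^2dm\le C(\delta_i^2+\delta_{i+1}^2)\qquad\mbox{for all }i\in\bZ .
\end{equation}
Fix $j$, and let $p$ be the sequence of Lemma~\ref{lem:discrete}(d). Choose $0\le\chi\in C_c^\infty((-1,1))$ such that the functions $\chi_i:=\chi(t-i)$ sum to $1$, and set
\[
 v:=\sum_ip_i\chi_i\psi_i\in C_c^\infty(U),\qquad f_i:=p_{i+1}\psi_{i+1}-p_i\psi_i .
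\]
On $S_i$ we have
\[
 v=p_i\psi_i+\chi_{i+1}f_i,\qquad
 D_Av=p_i\chi_iD_A\psi_i+p_{i+1}\chi_{i+1}D_A\psi_{i+1}+f_i\,D\chi_{i+1}.
\]
Moreover, $|f_i|\le|p_{i+1}-p_i|(|\psi_i|+|\psi_{i+1}|)+\min\{p_i,p_{i+1}\}|\psi_{i+1}-\psi_i|$. By \eqref{eq:match},
\[
 \int_{S_i}|f_i|^2dm\le C\big(|p_{i+1}-p_i|^2+\delta_i^2p_i^2+\delta_{i+1}^2p_{i+1}^2\big).
\]
Lemma~\ref{lem:discrete}(d) now gives
\[
 E(v)\le\frac C{\ell_j},\qquad\int_{S_i}(|v|-p_i)^2dm\le\frac C{\ell_j}\quad\mbox{for all }i .
\]
By \eqref{eq:P}, the sequence associated with $v$ therefore satisfies $|a_i-p_i|^2\le C/\ell_j$. If $\ell_j$ exceeds a suitable universal constant, it follows that $a_i\ge\frac14$ for $|i-j|\le\ell_j/2$. Then \eqref{eq:compare} yields
\[
 \sum_{|i-j|\le\ell_j/2}w_i\le16\sum_iw_ia_i^2\le C(H+N)E(v)\le\frac{CH}{\ell_j}.
\]
For the remaining $j$, the same bound follows from $w_i\le CN\le CH$. This proves \eqref{eq:char}.

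\emph{Step 3: removal of $\psi_j$.} Let $N_0(W)<\infty$, where $N_0$ corresponds to the zero potential. The diamagnetic inequality gives $N\le N_0(W)$. By Section~\ref{ss:test}, we may apply \eqref{eq:local} for the zero potential to $f=|\psi_j|-1$. This gives $\int_{S_j}V(|\psi_j|-1)^2dm\le CN_0(W)\delta_j^2$. By Lemma~\ref{lem:discrete}(d),
\begin{equation}\label{eq:w0}
 [w]\le2[w^0]+CN_0(W),\qquad[w^0]\le2[w]+CN_0(W),
\end{equation}
which proves the criterion \eqref{eq:char0}. If $\rho^2W$ is bounded, then $N_0(W)<\infty$ by Remark~\ref{rem:bounded}.
\end{proof}

\subsection{The sharp logarithmic remainder}

To reach the sharp constant we must spend almost all of the energy on a one-dimensional Hardy inequality in $t$. We keep a small fraction of it, decaying like $1/|t|$. This fraction pays for the region $\{|t|<1\}$, where the field is needed, and for replacing $h$ by its mean.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
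Let $K\ge1$ and $M\ge2K\ell_0$, to be chosen below, and put
\[
 \lambda(t):=M+|t|,\qquad\epsilon(t):=\frac{K\ell_0}{\lambda(t)}\le\frac12,\qquad
 F(t):=\begin{cases}\operatorname{sgn}(t)/(2\lambda(t)),&|t|\ge1,\\ t/(2M+2),&|t|\le1.\end{cases}
\]
Let $v\in C_c^\infty(U)$. Identity \eqref{eq:harm} with $f=F|v|^2$ gives
\[
 -\int F'h|v|^2dm=2\operatorname{Re}\int F\,\bar v\,Dt\cdot D_Av\,dm
 \le\int\Big((1-\epsilon)|D_Av|^2+\frac{F^2}{1-\epsilon}\,h|v|^2\Big)dm .
\]
We have $-F'\ge\frac1{2\lambda^2}-\frac1M\chi_{\{|t|<1\}}$ and $\frac{F^2}{1-\epsilon}\le\frac{1+2\epsilon}{4\lambda^2}$. With the notation
\[
 R_1:=\int\frac{|D_Av|^2}\lambda\,dm,\qquad R_2:=\int\frac{|v|^2}{\lambda^3}\,dm,
\]
we arrive at
\begin{equation}\label{eq:log1}
 E(v)\ge\int\frac{h|v|^2}{4\lambda^2}\,dm+K\ell_0R_1-CK\ell_0R_2-\frac CM\int_{\{|t|<1\}}|v|^2dm .
\end{equation}

For the last term we use Lemma~\ref{lem:discrete}(a) and \eqref{eq:red}. Since $\lambda\le6M$ for $|t|<\ell_0+4$,
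\[
 \frac1M\int_{\{|t|<1\}}|v|^2dm\le\frac{4a_0^2}M
 \le\frac{C\ell_0}M\int_{\{|t|<\ell_0+4\}}|D_Av|^2dm\le C\ell_0R_1 .
\]
For the first term, note that $\int_{S_j}(h-\bar h)\lambda^{-2}dm=0$ by \eqref{eq:product}. Hence \eqref{eq:P} gives
\begin{multline*}
 \bigg|\int_{S_j}\frac{h-\bar h}{\lambda^2}|v|^2dm\bigg|
 =\bigg|\int_{S_j}\frac{h-\bar h}{\lambda^2}\big(|v|^2-a_j^2\big)dm\bigg|\\
 \le\frac{Ca_jE_j(v)^{1/2}}{\lambda(j)^2}
 \le C\Big(\frac{E_j(v)}{\lambda(j)}+\frac{a_j^2}{\lambda(j)^3}\Big).
\end{multline*}
The sum over $j$ is at most $C(R_1+R_2)$. Thus \eqref{eq:log1} becomes
\[
 E(v)\ge\frac{\bar h}4\int\frac{|v|^2}{\lambda^2}\,dm+(K-C_1)\ell_0R_1-C_2K\ell_0R_2,
\]
with universal constants $C_1,C_2\ge1$. We choose $K=C_1$. Since $\lambda\ge M$, we have
\[
 \frac1{\lambda^2}-\frac1{(\lambda+M)^2}\ge\frac M{2\lambda^3}.
\]
If also $M\ge8C_2K\ell_0/\bar h$, we conclude that
\[
 E(v)\ge\frac{\bar h}4\int\frac{|v|^2}{(2M+|t|)^2}\,dm .
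\]
As $\bar h/4=1/(2\pi)$, this is \eqref{eq:log} with $L=2M$.

To prove (i), let $W$ be the weight in \eqref{eq:log}. Then $H_A(W)\le1$, and $N_0(W)\le C$ by Remark~\ref{rem:bounded}. By \eqref{eq:char} and \eqref{eq:w0},
\[
 C\ge[w^0]\ge\frac{\bar h\,\ell_0}4\int_0^{\ell_0/2}\frac{dt}{(L+t)^2}=\frac{\bar h}4\,\frac{\ell_0^2}{L(2L+\ell_0)},
\]
which implies $\ell_0\le CL$.

To prove (ii), suppose that \eqref{eq:log} holds near the origin with a constant $c$ in place of $\bar h/4$. By Section~\ref{ss:test}, we may test it with $v=f(t/R)$, where $f\in C_c^\infty((-\infty,0))$ is real and $R$ is large. After multiplication by $R$, this gives
\[
 \bar h\int|f'|^2ds+R\int\rho^2|A|^2v^2\,dm\ge c\int\frac{f(s)^2}{(L/R+|s|)^2}\,ds .
\]
The second term is exponentially small as $R\to\infty$. Hence $\bar h\int|f'|^2ds\ge c\int s^{-2}f^2ds$ for all such $f$. The best constant in the Hardy inequality on a half-line is $\frac14$, so $c\le\bar h/4$. Near infinity the argument is the same, with $f\in C_c^\infty((0,\infty))$.
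\end{proof}

\subsection{Particular classes of fields}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Combine $\int_{S_j}|v|^2dm\le4a_j^2$ with Lemma~\ref{lem:discrete}(b) and \eqref{eq:red}.

(b) Sufficiency follows from (a), together with $\ell_j\le\ell_0+|j|$. For necessity we use \eqref{eq:char0}. If $W=h/\rho^2$, then $w_j^0=\bar h$ for all $j$, so $[w^0]\ge C^{-1}\sup_j\ell_j^2$. If $W=(1+\rho^2)^{-1}$, then $w_j^0\ge\frac12$ for $j\ge0$, so $[w^0]\ge C^{-1}\sup_{j\ge0}\ell_j^2$.

(c) By Remark~\ref{rem:bounded}, every Hardy weight for $P_A$ is one for $-\Delta$. We may thus assume $N_0(W)<\infty$, and then each $w_j^0$ is finite. By Proposition~\ref{prop:flux}, $\beta_j$ decays exponentially as $|j|\to\infty$. With \eqref{eq:lip}, this gives $\frac12|j|\le\ell_j\le\frac32|j|$ for large $|j|$. For such $j$,
\[
 \{i:|i-j|\le|j|/4\}\subset\{i:|i-j|\le\ell_j/2\}\subset\{i:|i|\ge|j|/4\}.
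\]
The second inclusion shows that \eqref{eq:tail} implies $[w^0]<\infty$. The first one gives the converse, by summation over geometrically growing values of $|j|$.

(d) Here $V=\rho^2/(1+r^2)=(e^{-2t}+\cos\theta)^{-1}$ and $N=N_A(W)<\infty$. Suppose that $\cF_{j_n}(\phi_n)\to0$ for some $j_n\to+\infty$. By \eqref{eq:local}, the integrals $\int_{S_{j_n}}V|\phi_n|^2dm$ are bounded. After translating $t$ by $j_n$ and passing to a subsequence, $|\phi_n|\to1$ almost everywhere on $S_0$. Fatou's lemma then gives $\int d\theta/\cos\theta<\infty$, which is false. Hence $\liminf_{j\to+\infty}\beta_j>0$, and $\ell_j$ is bounded for $j\ge0$.

For $j<0$ we have $\ell_j\le\ell_0+|j|$, so $|i-j|\le\ell_j/2$ implies $i\le(\ell_0+j)/2$. Since $w_i\le C\min\{N,e^{2i}\}$, we conclude that $[w]<\infty$, and Theorem~\ref{thm:char} applies.
\end{proof}

\begin{example}\label{ex}
Let $0<s<1$. By Chow's theorem, there is a horizontal loop in $\Sigma_0\cap U$ winding once around $\cZ$. Let $\eta\in C_c^\infty((-\frac\pi2,\frac\pi2))$ be real, with $\eta(\theta)=1$ near this loop. Take a smooth potential such that
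\[
 A=(\log\rho)^{-s}\,\eta(\theta)\,d\varphi\qquad\mbox{for }\rho>e .
\]
Consider the small left translates of the loop, dilated by $e^j$. Their flux is $2\pi j^{-s}(1+O(1/j))$. The two bounds of Proposition~\ref{prop:flux} show that $\beta_j$ is comparable to $j^{-2s}$ as $j\to+\infty$, and so $\ell_j$ is comparable to $j^s$. By Corollary~\ref{cor}(a) and \eqref{eq:char0}, for $p\ge0$ the function $\rho^{-2}(\log\rho)^{-p}\chi_{\{\rho>e\}}$ is a Hardy weight for $P_A$ if and only if $p\ge2s$.
\end{example}

\appendix

\section{Carnot groups and Euclidean spaces}\label{app}

Let $\mathbb G$ be a Carnot group of homogeneous dimension $Q\ge3$, with horizontal gradient $\nabla$. The fundamental solution of its sub-Laplacian is a multiple of $\rho^{2-Q}$, where $\rho$ is homogeneous of degree one, and smooth and positive on $U:=\mathbb G\setminus\{0\}$, see \cite[Ch.~5]{BLU}. We also allow $\mathbb G=\R^2$, with $Q=2$ and $\rho=|x|$. For a real horizontal potential $A\in L^2_{\rm loc}(U)$, let
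\[
 P_A:=-\Delta_A-\frac{(Q-2)^2}4\,\frac{|\nabla\rho|^2}{\rho^2}.
\]
Let $dm$ be the multiple of $\rho^{-Q}dq$ with $m(S_0)=1$, and let $\bar h$ be the mean of $h:=|\nabla\rho|^2$ over $\{\rho<1\}$. All other definitions are unchanged.

\begin{theorem}
Theorems~\ref{thm:log} and~\ref{thm:char} hold for this operator $P_A$, with $\bar h/4$ in place of $1/(2\pi)$.
\end{theorem}

\begin{proof}
We check the facts used in Sections~\ref{sec:shells} and~\ref{sec:general}. Integration in homogeneous polar coordinates gives $dm=dt\,d\sigma$, with $t=\log\rho$ and a probability measure $\sigma$ on $\{\rho=1\}$. The function $h$ is bounded and dilation invariant, and $\int h\,d\sigma=\bar h>0$. Identity \eqref{eq:harm} states that $\rho^{1-Q}\nabla\rho$ is divergence free on $U$. This holds because $\rho^{2-Q}$, or $\log\rho$ if $Q=2$, is harmonic there.

The substitution $u=\rho^{1-Q/2}v$ then gives \eqref{eq:gsr}, with the new normalizing constant on the left and with $\frac14(Q-2)^2h$ in place of $h$. Hence \eqref{eq:equiv} holds. Closed shells are compact and connected. Jerison's inequality and the local Rellich theorem hold in every Carnot group \cite{J,HK}, and the cut-offs $\eta_n$ are not needed. For $Q\ge3$, the proofs now apply without change.

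For $Q=2$, the unweighted Hardy inequality of Remark~\ref{rem:bounded} fails, and $-\Delta$ has no non-trivial Hardy weights. This inequality was only used to obtain \eqref{eq:local} when $V=\rho^2W$ is bounded. In that case \eqref{eq:local} holds trivially, for any potential, with $\sup V$ in place of $N$. Therefore criterion \eqref{eq:char0} still holds for bounded $\rho^2W$, and the proof of Theorem~\ref{thm:log}(i) is unaffected.
\end{proof}

In particular, for $n\ge2$ and every non-trivial potential on $\R^n$,
\[
 -\Delta_A-\frac{c_n}{|x|^2}\ge\frac1{4|x|^2\,(L+|\log|x||)^2},\qquad L\ge C(n)\,\ell_0,
\]
and the constant $\frac14$ is sharp whenever $A$ is bounded near the origin. This strengthens \eqref{eq:CK}, as well as the logarithmic inequality of \cite{KR} recalled in the introduction.

\end{document}
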